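# Controlled expansion of excitonic absorption in disordered alloys beyond the component weighted CPA

Claude

*Autonomous unpublished manuscript*

## Abstract

Using an exact representation of the configuration average in which the coordination number $Z$ appears only as a parameter, we expand the excitonic polarizability of a substitutional alloy in powers of $1/Z$ on hypercubic and Bethe lattices. At every order the remainder is bounded independently of the concentrations, the strength of the disorder, and the strength and range of the electron-hole interaction. Each order is also attained by a finite matrix approximation with non-negative absorption. For a contact interaction we prove that the component weighted CPA formula of Schwabe and Elliott is the leading term, and we obtain the next term in closed form. This reduces the error from order $1/Z$ to order $1/Z^2$ and yields an exciton line which their formula does not contain.

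## I. Introduction

An exciton in an alloy is scattered by the same sites on which its electron and hole attract each other. The absorption therefore depends on an average of the whole interaction ladder, which in general does not factorize.

The coherent potential approximation (CPA) [1] and its two particle form [2] treat the disorder without the attraction. Kanehisa and Elliott [3] added a contact interaction for weak disorder. Schwabe and Elliott [4,5] resolved the polarizability into alloy components before decoupling the ladder, and found a formula, Eq. (34) of Ref. [5], which is correct both for weak disorder and for isolated atoms. Between these limits it has no error estimate and no prescription for its improvement. It also excludes interactions of nonzero range. The later cluster and supercell methods discussed in Sec. V are numerical.

Here we replace the decoupling by an expansion with a proved remainder. Equation (21) gives an error of order $Z^{-k-1}$ for any $k$, uniformly from the amalgamation regime to that of split bands, and it includes the direct Coulomb interaction. For a contact interaction the leading term is the formula of Ref. [5], and Eq. (25) gives its complete first correction in terms of single site CPA quantities.

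## II. Absorption in the non-interacting alloy

### A. Model of the disordered system

We treat the hypercubic lattice and the Bethe lattice of coordination number $Z=2d$ together. The sites form a group with generators $e_1,\dots,e_d$, which commute in the first case and are free in the second. We call $x\to xe_i^{\pm1}$ a step along axis $i$, and denote the adjacency matrix by $A$.

Each site is independently occupied by one of finitely many components, $\omega_x=\alpha$, with probability $c_\alpha>0$. Angular brackets denote the average. An electron at $x$ and a hole at $y$ have the Hamiltonian

$$H=H_c\otimes1+1\otimes H_v-w(x^{-1}y;\omega_x,\omega_y),\qquad H_\mu=\frac{t_\mu A}{\sqrt Z}+\sum_x\varepsilon^\mu_{\omega_x}|x\rangle\langle x| .\tag{1}$$

The function $w$ is real, bounded, invariant under permutations of the axes, and the same for all $d$. Examples are a Coulomb potential with finite on-site values, and the contact potential $w=u_{\omega_x}\delta_{xy}$. With an empty conduction band and unit dipole elements, the average polarizability is

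$$\Pi(z)=\Big\langle\sum_m\langle00|(z-H)^{-1}|mm\rangle\Big\rangle \tag{2}$$

at large $|z|$, continued analytically to $\eta=\operatorname{Im}z>0$. The absorption is proportional to $-\operatorname{Im}\Pi$. We put $\tau=|t_c|+|t_v|$.

A closed walk of $2n$ steps uses every axis an even number of times. If it uses $n-\delta$ different axes, we call $\delta\ge0$ its deficiency. There are $O(d^{\,n-\delta})$ such walks from a given site. With a factor $Z^{-1/2}$ per step, their total weight is $O(Z^{-\delta})$.

In particular, the moments of the density of states $\rho_Z$ of $A/\sqrt Z$ are polynomials in $1/Z$. In this sense $\rho_Z=\rho+\rho_1/Z+O(Z^{-2})$, with

$$\begin{aligned}\rho&=e^{-E^2/2}/\sqrt{2\pi},&\rho_1&=-\rho''''/8&&\text{(hypercubic)},\\ \rho&=\sqrt{4-E^2}/2\pi,&\rho_1&=\rho\,[E^2-2/(4-E^2)]&&\text{(Bethe)}.\end{aligned}\tag{3}$$

These follow from the Fourier transform $J_0(2s/\sqrt Z)^d$ in the first case and from Kesten's law $\rho_Z=(4-4/Z-E^2)^{1/2}/[2\pi(1-E^2/Z)]$ in the second.

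### B. Weighted polarizabilities in the CPA

Let $G^\mu(z)=(z-H_\mu)^{-1}$. A non-interacting pair propagates between two sites with the amplitude

$$P_{xy}(z)=\mathcal C\big[G^c_{xy}(z_1)G^v_{yx}(z_2)\big],\qquad \mathcal C[f]=\frac{i}{2\pi}\int_{\operatorname{Im}z_1=\eta/2}dz_1\,f(z_1,z-z_1).\tag{4}$$

We shall need $P$ acting on a source $s_x=s_{\omega_x}$ which depends on the local component. This is generated by the two band resolvent

$$\mathcal G=\Big(\zeta-\frac{\hat tA}{\sqrt Z}-v\Big)^{-1},\qquad v_\alpha=\begin{pmatrix}\varepsilon^c_\alpha&\lambda s_\alpha\\ \lambda s_\alpha&\varepsilon^v_\alpha\end{pmatrix},\tag{5}$$

where $\zeta=\operatorname{diag}(z_1,z_2)$ and $\hat t=\operatorname{diag}(t_c,t_v)$. With all $\lambda$ derivatives taken at $\lambda=0$,

$$(Ps)_0=\mathcal C[\partial_\lambda\mathcal G^{cv}_{00}],\qquad \langle s_0(Ps)_0\rangle=-\tfrac12\,\mathcal C\big[\partial^2_\lambda\langle\operatorname{tr}(\ln\mathcal G^{-1})_{00}\rangle\big].\tag{6}$$

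The CPA for (5) consists of the $2\times2$ equations

$$\begin{gathered}\bar G=(\zeta-E\hat t-\Sigma)^{-1},\qquad F=\int\rho\,\bar G\,dE,\qquad D=\int\rho\,E\,\bar G\,dE,\\ T_\alpha=[1-(v_\alpha-\Sigma)F]^{-1}(v_\alpha-\Sigma),\qquad\langle T\rangle=0,\qquad g_\alpha=F+FT_\alpha F .\end{gathered}\tag{7}$$

A single band index will denote a diagonal element at $\lambda=0$, which is an ordinary scalar CPA quantity. Put $R_{\mu\nu}=\int\rho\,\bar G_\mu\bar G_\nu\,dE$, $\chi_\alpha=g^c_\alpha g^v_\alpha$ and $L=(F_cF_v)^{-1}-R_{cv}^{-1}$.

We differentiate $g_\alpha^{-1}=F^{-1}+\Sigma-v_\alpha$ and use $\partial_\lambda F^{cv}=R_{cv}\partial_\lambda\Sigma^{cv}$. This gives $\partial_\lambda g^{cv}_\alpha=\chi_\alpha(s_\alpha+L\,\partial_\lambda F^{cv})$. Since $F=\langle g\rangle$,

$$c_\alpha\,\mathcal C[\partial_\lambda g^{cv}_\alpha]=\sum_\beta\Pi_0^{\alpha\beta}s_\beta,\qquad \Pi_0^{\alpha\beta}=\mathcal C\Big[c_\alpha\chi_\alpha\delta_{\alpha\beta}+\frac{c_\alpha\chi_\alpha\,L\,c_\beta\chi_\beta}{1-L\langle\chi\rangle}\Big].\tag{8}$$

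For a binary alloy this matrix $\hat\Pi_0$ contains the double weighted polarizabilities of Refs. [4,5]. Their weights are $\xi=c_A\chi_A/\langle\chi\rangle$ and $\gamma=c_Ac_B\chi_A\chi_B/\langle\chi\rangle$ in the present notation.

We use the known result that the scalar CPA self energy is analytic in the upper half plane, has $\operatorname{Im}\Sigma\le0$, and is bounded away from the real axis [6]. The $\lambda$ derivatives are then analytic too. To see this, note that at each order the unknown coefficient of $\Sigma^{\mu\nu}$ enters $\langle T\rangle=0$ with the factor

$$1-\langle T_\mu T_\nu\rangle(R_{\mu\nu}-F_\mu F_\nu).\tag{9}$$

For one band put $I=\int\rho|\bar G|^2dE$ and $\Gamma=\operatorname{Im}(z-\Sigma)>0$. The imaginary parts of the two expressions for $F$ give

$$\Gamma I=\big(1+|F|^2\langle|T|^2\rangle\big)\big[\Gamma(I-|F|^2)+|F|^2\operatorname{Im}z\big].$$

Hence $\langle|T|^2\rangle(I-|F|^2)<1$, and by the Schwarz inequality (9) never vanishes.

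### C. Corrections to the single site approximation

In this subsection all quantities are formal series in $1/z_1$, $1/z_2$ and $\lambda$. The symbol $O(Z^{-p})$ refers to each coefficient separately, and to its root mean square if it is random. The passage from series to functions is made in Sec. III C.

We first solve (7) with $\rho_Z$ in place of $\rho$. Let $\bar G^\circ$ be the part of the medium propagator which is off-diagonal in the sites. Its nearest neighbor element is $D/\sqrt Z$. The identity $\mathcal G^{-1}=[1-(v-\Sigma)F][1-T\bar G^\circ]\bar G^{-1}$ gives

$$\langle\operatorname{tr}(\ln\mathcal G^{-1})_{00}\rangle=\Phi-\sum_{k\ge2}\frac1k\langle\operatorname{tr}[(T\bar G^\circ)^k]_{00}\rangle,\tag{10}$$

$$\mathcal G_{00}=g_{\omega_0}+(1+FT_{\omega_0})\,Y\,(1+T_{\omega_0}F),\qquad Y=\sum_{k\ge1}[\bar G^\circ(T\bar G^\circ)^k]_{00},\tag{11}$$

where $\Phi=\int\rho_Z\operatorname{tr}\ln\bar G^{-1}dE+\langle\operatorname{tr}\ln[1-(v-\Sigma)F]\rangle$.

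Each coefficient of the sum in (10) is a sum over closed walks of bounded length, with a factor $T$ at certain visits which we call stops. Successive stops lie on different sites. Because $\langle T\rangle=0$, no site is a stop only once. We claim that *these two conditions imply $\delta\ge1$, and that $\delta=1$ requires the stops to be exactly $x,y,x,y$ with $x$ and $y$ neighbors.*

To prove this, call the stretch between two stops at the same site a return. Every return contains a minimal one, say from $x$ to $x$. The minimal return contains a stop $y\ne x$ exactly once, so $y$ is also a stop outside it. The walk thus splits into four legs $x\to y\to x\to y\to x$, two of which form the minimal return. Any axis occurring in $x^{-1}y$ is used in all four legs, and so $\delta\ge1$.

If $\delta=1$, one axis $e$ is used four times and the others at most twice. Then $y=xe^{\pm1}$, each leg has exactly one step along $e$, and every return has at least two. No return can therefore lie within a leg. This excludes further stops at $x$ or $y$. For any other site $x'$ on the walk, $x^{-1}x'$ involves a second axis, which every leg through $x'$ must use twice. Only one leg can pass through $x'$, so two stops there would again form a return within a leg. The claim follows.

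Up to $O(Z^{-2})$, only the nearest neighbor term with $k=4$ survives in the sum in (10). Furthermore, $\Phi$ is stationary in $\Sigma$ and $F$, because $\langle g\rangle=F$ and $\langle T\rangle=0$ (cf. Ref. [7]). Its $1/Z$ correction thus comes from the explicit $\rho_Z$ alone. The whole coefficient of $1/Z$ in (10) is

$$\Phi_1=\int\rho_1\operatorname{tr}\ln(\zeta-E\hat t-\Sigma)\,dE-\frac14\sum_{\alpha\beta}c_\alpha c_\beta\operatorname{tr}\big[(T_\alpha DT_\beta D)^2\big].\tag{12}$$

Here and below (7) is solved with $\rho$.

The claim also applies to (11). Remove from $Y$ the terms with a single scattering at a neighbor of the origin. The mean square of the remainder is a sum over two closed walks joined at the origin. If both junctions are counted as stops, the two conditions hold, and the only pattern with $\delta=1$ has been removed. The mean square is therefore $O(Z^{-2})$.

Stationarity also gives $-\frac12\partial_\lambda^2\Phi=\langle s\,\partial_\lambda g^{cv}\rangle$. We define

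$$y_{\alpha\beta}=\mathcal C\Big[\partial_\lambda\big\{(1+FT_\alpha)DT_\beta D(1+T_\alpha F)\big\}^{cv}\Big],\tag{13}$$

which satisfies $\sum_\beta c_\beta y_{\alpha\beta}=0$. Equation (6) then becomes

$$\langle s_0(Ps)_0\rangle=s^T\hat\Pi_0s-\frac1{2Z}\,\mathcal C[\partial^2_\lambda\Phi_1]+O(Z^{-2}),\tag{14}$$

$$(Ps)_0=\mathcal C[\partial_\lambda g^{cv}_{\omega_0}]+\frac1Z\sum_{x\sim0}y_{\omega_0\omega_x}+O(Z^{-1}).\tag{15}$$

The sum in (15) runs over the neighbors of the origin and gives a fluctuation of order $Z^{-1/2}$.

## III. Inclusion of the electron-hole interaction

### A. Difficulties with the average of the ladder

For a contact interaction the amplitude $a_x=\sum_m\langle xx|(z-H)^{-1}|mm\rangle$ obeys $a=P(1-ua)$, and $\Pi=\langle a_0\rangle$. If $a_x$ depended only on $\omega_x$, the CPA would give

$$\Pi_{\rm SE}=\sum_{\alpha\beta}\Pi_0^{\alpha\beta}s_\beta,\qquad s_\alpha+\frac{u_\alpha}{c_\alpha}\sum_\beta\Pi_0^{\alpha\beta}s_\beta=1 .\tag{16}$$

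For two components this is Eq. (34) of Ref. [5].

Equation (15) shows that $a_x$ also depends on the neighbors of $x$, and the interaction scatters this fluctuation repeatedly. Counting walks cannot by itself bound the resulting error, because the coefficients of the series grow with the site energies and with $u$. We therefore first construct an expansion which treats all potentials exactly.

### B. Expansion for an arbitrary interaction

We use the augmented space of Mookerjee [8]. Choose functions $f_0=1,f_1,\dots$ of the component which form an orthonormal basis for the weights $c_\alpha$. Their products over sites form a basis for functions of the configuration. A site carrying $f_j$ with $j\ne0$ is called marked.

A *figure* consists of an electron position, a hole position and finitely many labeled marks, taken up to a common translation. The figures form an orthonormal basis for pair amplitudes which translate with the configuration. In this space $H$ is self-adjoint and $\Pi=\langle\Omega|(z-H)^{-1}|\Omega\rangle$, where $\Omega$ has both carriers on one site and no marks.

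Write $H=V+Z^{-1/2}\sum_iJ_i$. The operator $V$ contains the site energies and $w$, and changes marks only at the positions of the carriers. The operator $J_i$ moves one carrier along axis $i$, and $\|J_i\|\le2\tau$.

The hull of a figure is the smallest box, or on the Bethe lattice the smallest subtree, containing its carriers and marks. Let $\ell_i$ be the side of the box along axis $i$, or the number of bonds of the subtree along that axis. We call the axis active if $\ell_i>0$, and let $N$ count the active axes.

The potential $V$ conserves every $\ell_i$. The hopping $J_i$ changes only $\ell_i$, by at most one, and always takes $\ell_i=0$ to $\ell_i=1$. Hence $J_i=b_i^\dagger+b_i+B_i$, where $b_i^\dagger$ activates axis $i$ and $B_i$ acts between figures in which it is active. Each term has norm at most $2\tau$.

Both $H$ and $\Omega$ are invariant under permutations of the axes. An invariant vector $\psi$ is fixed by its components $\psi_n$ with active set $\{1,\dots,n\}$, and $\|\psi\|^2=\sum_n\binom dn\|\psi_n\|^2$. The space in which $\psi_n$ lies does not depend on $d$. Since $(\sum_ib_i\psi)_n=(d-n)b_{n+1}\psi_{n+1}$, passing to $\varphi_n=\binom dn^{1/2}\psi_n$ gives exactly

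$$H=V+(1-2h^2N)_+^{1/2}\,b+b^\dagger(1-2h^2N)_+^{1/2}+hB,\qquad h=Z^{-1/2},\tag{17}$$

$$(b\varphi)_n=\sqrt{(n+1)/2}\;b_{n+1}\varphi_{n+1},\qquad (B\varphi)_n=\sum_{i\le n}B_i\varphi_n .$$

We let $n$ run over all non-negative integers. The positive part $(\cdot)_+$ decouples the added sectors $n>d$. None of $V$, $b$, $B$ and $N$ depends on $Z$.

The block of $b$ from sector $n+1$ to sector $n$ has norm at most $\tau\sqrt{2(n+1)}$. The block of $B$ in sector $n$ has norm at most $2\tau n$. By Carleman's criterion $H_\infty=V+b+b^\dagger$ is essentially self-adjoint. We put $G=(z-H_\infty)^{-1}$.

To control the growth with $N$ we use the weighting argument of Combes and Thomas [9]. Fix an order $m\ge1$, and set $n_0=(12m)^2(1+\tau/\eta)^2$ and $M=N+n_0$. For $0\le p\le m$, the values of $M^p$ in sectors $n+1$ and $n$ have a ratio of at most $1+2p/(n+n_0)$. Because $V$ commutes with $N$,

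$$\|M^pH_\infty M^{-p}-H_\infty\|\le\sup_n\frac{4p\tau\sqrt{2(n+1)}}{n+n_0}\le\frac{6p\tau}{\sqrt{n_0}}\le\frac\eta2 .$$

The same bound holds if $M^p$ is cut off at a large constant. Summing the Neumann series and removing the cutoff, we find

$$\|M^pGM^{-p}\|\le2/\eta .\tag{18}$$

This is the only estimate in which $V$ could have entered.

Now expand (17) as $H=H_\infty+\sum_{1\le j<l}h^jW_j+\mathcal R_l$. The first terms are $W_1=B$ and $W_2=-(Nb+b^\dagger N)$. The function $(1-x)_+^{1/2}$ differs from its Taylor terms of degree less than $l/2$ by at most $Cx^{l/2}$ for all $x\ge0$. It follows that

$$\|M^pW_j\phi\|\le C\tau\|M^{p+j}\phi\|,\qquad \|\mathcal R_l\phi\|\le C\tau h^l\|M^l\phi\|,\tag{19}$$

where $C$ denotes constants depending only on $m$.

Define $\phi_0=G\Omega$ and $\phi_j=G\sum_{i=1}^jW_i\phi_{j-i}$. Induction with (18) and (19) gives

$$\|M^p\phi_j\|\le C\eta^{-1}(1+\tau/\eta)^jn_0^{p+j}\qquad(p+j\le m).$$

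Direct substitution gives

$$(z-H)\sum_{j<m}h^j\phi_j=\Omega-\sum_{j<m}h^j\mathcal R_{m-j}\phi_j .\tag{20}$$

We apply $(z-H)^{-1}$, whose norm is at most $1/\eta$. The sum $\sum_{j<m}h^j\phi_j$ is then seen to differ from $(z-H)^{-1}\Omega$ by at most $Ch^m\eta^{-1}(1+\tau/\eta)^{3m}$ in norm.

The parity of $N$ plus the number of steps between the carriers is conserved by $V$ and $b$ and reversed by $B$. Hence $\langle\Omega|\phi_j\rangle=0$ for odd $j$. With $\Pi^{(j)}=\langle\Omega|\phi_{2j}\rangle$ and $m=2k+2$ we obtain our first main result,

$$\boxed{\;\Big|\Pi(z)-\sum_{j=0}^k\frac{\Pi^{(j)}(z)}{Z^j}\Big|\le\frac{C_k}{\eta}\Big[\frac{(1+\tau/\eta)^6}{Z}\Big]^{k+1}\;}\tag{21}$$

It holds on both lattices for all $d\ge1$ and $\eta>0$. The functions $\Pi^{(j)}$ are analytic and independent of $Z$. The constant $C_k$ depends only on $k$.

A truncated series need not give non-negative absorption, but this can be repaired without loss of order. Let $X=\sum_i\ell_i-N$, and let $\Pi_{[k]}$ be the polarizability obtained by restricting $H$ to figures with $X\le k$. These have $\sum_i\ell_i\le d+k$, so the restriction is a finite Hermitian matrix. Its absorption is non-negative and has the exact total oscillator strength.

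The operators $V$ and $b$ conserve $X$, and $B$ changes it by at most one. The restriction therefore alters only $B$, and the proof of (21) applies to it as well. A term with at most $2k+1$ factors $B$ which starts and ends at $X=0$ never exceeds $X=k$. The two expansions thus agree through order $Z^{-k}$, and

$$|\Pi(z)-\Pi_{[k]}(z)|\le\frac{2C_k}{\eta}\Big[\frac{(1+\tau/\eta)^6}{Z}\Big]^{k+1}.\tag{22}$$

At fixed $d$, $H$ is bounded and the restricted spaces exhaust the whole space. Hence $\Pi_{[k]}\to\Pi$ as $k\to\infty$, in particular on the simple cubic lattice.

### C. Closed form for the contact interaction

We now identify $\Pi^{(0)}$ and $\Pi^{(1)}$, at first as series in $1/z$. By (17), their coefficients are the terms of order $Z^0$ and $Z^{-1}$ in the moments $\langle\Omega|H^n|\Omega\rangle$. They can therefore be found from Sec. II C.

Let $s$ solve (16), and put $\bar a_\alpha=\mathcal C[\partial_\lambda g^{cv}_\alpha]$. Then $s=1-u\bar a$ and $\langle\bar a\rangle=\Pi_{\rm SE}$. With the residual $r=Ps-\bar a$, we have

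$$a-\bar a=(1+Pu)^{-1}r,\qquad 1=(1+uP)s-ur .$$

By translation invariance, $P$ is symmetric for the bilinear form $(f,f')=\langle f_0f'_0\rangle$. Pairing the two relations gives the exact identity

$$\Pi=\Pi_{\rm SE}+(s,r)-(r,\mathcal Ur),\qquad\mathcal U=u(1+Pu)^{-1}.\tag{23}$$

By (14), $(s,r)=-\mathcal C[\partial_\lambda^2\Phi_1]/2Z+O(Z^{-2})$.

For the last term we expand $\mathcal U$ in powers of $P$. In each coefficient of $\mathcal U_{0m}$ the electron path and the reversed hole path form a closed walk through $0$ and $m$. Its factor is bounded and depends only on the visited sites. The total weight, summed over $m$, is $O(1)$. By the Schwarz inequality, the remainder in (15) then contributes $O(Z^{-3/2})$. We are left with

$$Z^{-2}\sum_m\sum_{x\sim0}\sum_{x'\sim m}\langle y_{\omega_0\omega_x}\,\mathcal U_{0m}\,y_{\omega_m\omega_{x'}}\rangle .$$

Fix a walk. Since $y_{\alpha\beta}$ averages to zero over $\beta$, a term vanishes unless $x$ and $x'$ both lie on the walk or $x=x'$. Distinct sites have at most two common neighbors. Hence only a bounded number of choices remains, except for $m=0$ with $x=x'$ off the walk, where there are $Z-O(1)$.

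Only $\mathcal U_{00}$ is therefore needed. A term of $\mathcal U_{00}$ containing an off-diagonal $P$ has a walk which passes $0,m',0,m'$ with $m'\ne0$, and so has $\delta\ge1$. Moreover, (11) gives $P_{00}=P_{\omega_0}+O(Z^{-1/2})$, where $P_\alpha=\mathcal C[\chi_\alpha]$ is the local polarizability of component $\alpha$. Thus

$$(r,\mathcal Ur)=\frac1Z\sum_{\alpha\beta}c_\alpha c_\beta\frac{u_\alpha y_{\alpha\beta}^2}{1+u_\alpha P_\alpha}+O(Z^{-3/2}).\tag{24}$$

Inserting this into (23), we arrive at our second main result,

$$\boxed{\;\Pi^{(0)}=\Pi_{\rm SE},\qquad \Pi^{(1)}=-\frac12\,\mathcal C[\partial^2_\lambda\Phi_1]-\sum_{\alpha\beta}c_\alpha c_\beta\,\frac{u_\alpha\,y_{\alpha\beta}^2}{1+u_\alpha P_\alpha}\;}\tag{25}$$

Here (12) and (13) are evaluated with the source $s$ of (16).

It remains to prove that (25) holds for the functions themselves, since the series in $1/z$ need not converge for the Gaussian $\rho$. Multiply all site energies and $u$ by $\kappa$. For large $\eta$, both sides are analytic in $|\kappa|<2$. On the left this follows from (18) and the Neumann series in $V$. On the right it follows because (7) and (16) are then solved by convergent iteration. It suffices to compare Taylor coefficients in $\kappa$.

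On the left, such a coefficient is a finite sum of terms $\langle\Omega|G_0O_1G_0\cdots O_lG_0|\Omega\rangle$. Here $G_0=(z-b-b^\dagger)^{-1}$, and each $O_i$ is $V$, $B$ or $W_2$. Each term is the Laplace transform of a time ordered integral. That integral is an entire function of time, because a matrix element with $n$ factors $b+b^\dagger$ is bounded by $C^{n+1}\sqrt{n!}$.

On the right, (9) equals one at $\kappa=0$. A Taylor coefficient is therefore built by finitely many sums, products and operations $\mathcal C$ from integrals

$$\int\rho\,E^j(z_1-t_cE)^{-p}(z_2-t_vE)^{-q}\,dE$$

and from the same integrals with $\rho_1$. These are Laplace transforms of entire functions of the electron and hole times, since $\rho$ and $\rho_1$ have entire Fourier transforms. Products become convolutions over finite time intervals. Every term under $\mathcal C$ contains propagators of both bands, and $\mathcal C$ sets the two times equal. Both operations preserve entire functions.

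The two entire functions have the same derivatives at time zero, because their series in $1/z$ agree. They are therefore equal, which proves (25) for large $\eta$. By Sec. II B the integrands in (25) are analytic for $\operatorname{Im}z_{1,2}>0$, and they decay as $|z_1z_2|^{-1}$ along the contour. The right side is thus meromorphic for $\eta>0$, and (25) holds there by analytic continuation.

Equations (21) and (25) together show that $\Pi_{\rm SE}+\Pi^{(1)}/Z$ has an error of order $Z^{-2}$, uniformly in all disorder and interaction strengths.

### D. Limiting behavior

#### 1. Pure crystal and isolated atoms

Without disorder, $T_\alpha=0$ and only the $\rho_1$ term remains. With $\Pi_0=\sum_{\alpha\beta}\Pi_0^{\alpha\beta}$ it gives

$$\Pi^{(1)}=(1+u\Pi_0)^{-2}\int\frac{\rho_1\,dE}{z-(t_c+t_v)E}.$$

This is the $1/Z$ term of the exact result for the crystal. For $t_c=t_v=0$ we have $D=0$ and $\int\rho_1dE=0$. The correction then vanishes, as it must, because (16) is exact for isolated atoms.

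#### 2. Disorder in the interaction only

A change $\delta\hat\Pi_0$ in (16) changes $\Pi_{\rm SE}$ by $s^T\delta\hat\Pi_0s$. Using the true density of states $\rho_Z$ in that formula therefore accounts for the $\rho_1$ term of (25), and for nothing else at this order.

To see that the other terms matter, let all site energies vanish. Then $P_\alpha$ has a common value $P_l$. With $\mathcal U_\alpha=u_\alpha/(1+u_\alpha P_l)$, the solution of (16) is

$$s_\alpha=1-\mathcal U_\alpha f,\qquad f=\frac{\Pi_0}{1+(\Pi_0-P_l)\langle\mathcal U\rangle},\qquad \Pi_{\rm SE}=\Pi_0\langle s\rangle .\tag{26}$$

The second term of (12) is now $O(\lambda^4)$, and $y_{\alpha\beta}=J(s_\beta-\langle s\rangle)$ with $J=\mathcal C[D_cD_v]$. The missing part of $\Pi^{(1)}$ is

$$-J^2f^2\langle\mathcal U\rangle\operatorname{Var}\mathcal U=-4t_c^2t_v^2\,\langle u\rangle\operatorname{Var}(u)\,z^{-8}+\cdots .\tag{27}$$

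On both lattices, (16) thus has an error of order $1/Z$ in the seventh moment of the absorption, even when it is evaluated with $\rho_Z$. The gain of one order in (25) is strict.

## IV. Explicit results for semi-elliptic bands

The semi-elliptic bands used in Ref. [5] correspond to the Bethe lattice, with half-widths $2|t_\mu|$. Here $\rho$ is also the local density of states at the end of a semi-infinite chain. This gives

$$F^{-1}=\zeta-\Sigma-\hat tF\hat t,\qquad D=F\hat tF,\qquad g_\alpha=(\zeta-v_\alpha-\hat tF\hat t)^{-1}.$$

With $E=2\cos\vartheta$, the measure $\rho_1dE$ becomes $-\pi^{-1}\cos4\vartheta\,d\vartheta$ on $[0,\pi]$. Also $\bar G^{-1}=F^{-1}(1-e^{i\vartheta}F\hat t)(1-e^{-i\vartheta}F\hat t)$. The first term of (12) is therefore $\frac14\operatorname{tr}(F\hat t)^4$.

Write the off-diagonal element of $g_\alpha$ as $\lambda k_\alpha+\cdots$ and the diagonal elements as $g^\mu_\alpha+\lambda^2q^\mu_\alpha+\cdots$. With $\sigma_\alpha=s_\alpha+t_ct_v\langle k\rangle$, the coefficients follow successively from the linear equations

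$$k_\alpha=\chi_\alpha\sigma_\alpha,\qquad q^c_\alpha=(g^c_\alpha)^2\big(g^v_\alpha\sigma_\alpha^2+t_c^2\langle q^c\rangle\big),$$

and from the second equation with the bands exchanged. Define

$$Q=t_c^4(g^c)^3q^c+t_v^4(g^v)^3q^v+t_ct_vk^2\big[(t_cg^c)^2+t_ct_vg^cg^v+(t_vg^v)^2\big].$$

For the alloy $A_cB_{1-c}$, let $\Delta$ denote the difference between the $A$ and $B$ values of a quantity. Let $Q_\Delta$ and $Q_{\rm av}$ be $Q$ with each of its five arguments replaced by its difference and by its average, respectively. Since $FT_\alpha F=g_\alpha-F$, Eq. (25) becomes

$$\begin{aligned}\Pi^{(1)}&=\mathcal C\big[c^2(1-c)^2Q_\Delta-Q_{\rm av}\big]-c(1-c)\sum_{\alpha=A,B}\frac{c_\alpha u_\alpha y_\alpha^2}{1+u_\alpha P_\alpha},\\ y_\alpha&=\mathcal C\big[t_c^2g^c_\alpha k_\alpha\Delta g^c+t_v^2g^v_\alpha k_\alpha\Delta g^v+t_ct_v\chi_\alpha\Delta k\big].\end{aligned}\tag{28}$$

Like (16), this needs only the two scalar CPA solutions and single energy convolutions.

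The denominators $1+u_\alpha P_\alpha$ describe an exciton bound to one site. To exhibit their effect, take the case of Sec. III D 2 with $u_A\neq u_B$ and $t_ct_v\ne0$. For sufficiently large $u_A$ there is an energy $E_A<-2\tau$, below the continuum, at which $1+u_AP_l=0$. Neither $\Pi_0-P_l$ nor $J$ vanishes there, because the integrands in

$$\Pi_0-P_l=-\int_0^\infty\! dt\,e^{zt}\operatorname{Cov}_\rho(e^{-tt_cE},e^{-tt_vE}),\qquad J=-\int_0^\infty\! dt\,e^{zt}\prod_{\mu=c,v}\int\rho\,Ee^{-tt_\mu E}dE$$

have a fixed sign.

By (26), $s$ and $\Pi_{\rm SE}$ are regular at $E_A$, so (16) predicts no absorption near this energy. The $\rho_1$ term is regular there too, since $\rho_1$ is supported in $[-2,2]$. Expression (27), however, has a simple pole with residue

$$S_A=(1-c)\,\frac{J^2\,\Pi_0^2}{(\Pi_0-P_l)^2\,|dP_l/dz|}\bigg|_{z=E_A}>0 .\tag{29}$$

The bound (21) is polynomial in $1/\eta$, so it can be integrated against an almost analytic extension of a smooth test function [10]. If the test function $\theta$ is supported sufficiently near $E_A$, the exact normalized absorption spectrum $d\nu$ therefore obeys

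$$\int\theta\,d\nu=\frac{S_A}{Z}\,\theta(E_A)+O(Z^{-2}).$$

The alloy has an additional line of oscillator strength $S_A/Z$. It is made optically active by fluctuations in the composition of the first neighbor shell.

For these bands the leading term is also explicit for any interaction $w_n$ depending on the distance $n$ between the carriers. Let $\psi(\alpha_0\dots\alpha_n)$ be a function of the components along the path from the electron to the hole. Assign it, with the factor $(2^nn!)^{-1/2}$, to every path which uses each of the axes $1,\dots,n$ once.

On these vectors $b^\dagger$ appends a site at either end, and $b$ averages over an end site and removes it. They form an invariant subspace containing $\Omega$, on which

$$\begin{aligned}(H_\infty\psi)(\alpha_0\dots\alpha_n)={}&(\varepsilon^c_{\alpha_0}+\varepsilon^v_{\alpha_n}-w_n)\,\psi(\alpha_0\dots\alpha_n)\\&+t_c\Big[\psi(\alpha_1\dots\alpha_n)+\sum_\beta c_\beta\psi(\beta\alpha_0\dots\alpha_n)\Big]\\&+t_v\Big[\psi(\alpha_0\dots\alpha_{n-1})+\sum_\beta c_\beta\psi(\alpha_0\dots\alpha_n\beta)\Big].\end{aligned}\tag{30}$$

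Here $\psi$ is zero on the empty sequence. The normalizable solution of $(z-H_\infty)\psi=\delta_{n0}$ gives $\Pi^{(0)}=\sum_\alpha c_\alpha\psi(\alpha)$. Equation (30) is a Wannier equation for the alloy. It extends (16) to a Coulomb potential, with the error bound (21) for $k=0$.

## V. Comparison to earlier work

The closest result is that of Schwabe and Elliott [5], to whom Eq. (16) and the weighted functions (8) are due. They justified it by its limits and by an analogy with the average T-matrix approximation. Equations (21) and (25) establish its accuracy between those limits and remove its leading error.

Schwartz and Siggia [11] classified corrections to the one particle CPA by powers of $1/Z$ and identified the role of pairs. The second term of (12) is a two band form of such a pair correction, and we do not claim that idea. The scaling of the hopping is that of Metzner and Vollhardt [12]. The exactness of the CPA at $Z=\infty$ was shown by Vlaming and Vollhardt [13], and disorder and local interactions were combined in that limit by Janiš and Vollhardt [14]. The first equality in (25) is to be expected from this work.

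Neu and Speicher [15] realized the CPA rigorously with free random variables in place of independent ones. Diagrammatic corrections have been constructed for interacting electrons [16] and for the conductivity of non-interacting alloys [17]. Kaminaga [18] has recently given a convergent expansion of the one particle density of states on the Bethe lattice at strong disorder. We are not aware of an earlier remainder bound for the interacting pair which is uniform in the disorder and the interaction, or of the complete correction (25).

Our method combines the augmented space [8] with a splitting of the hopping into raising, lowering and level preserving parts. Such a splitting is familiar from the spectral theory of growing graphs [19], and the square root in (17) is of the Holstein-Primakoff type. The additional ingredient is the grading by active axes. It commutes with both the alloy potential and the interaction, and this makes the estimates uniform.

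Causal cluster extensions of the CPA are well established [20,21]. They have been combined with the Bethe-Salpeter equation [22] and recently benchmarked for phonons [23]. Galvani *et al.* [24] have computed excitonic spectra of disordered boron nitride in very large supercells, and observed that disorder activates dark states. These methods can treat more realistic models, with an accuracy assessed by numerical convergence. Equation (22) instead gives positivity together with an error bound known in advance, and (29) gives an activated oscillator strength analytically.

## VI. Conclusion

The excitonic polarizability of the model alloy has an asymptotic expansion in $1/Z$ to all orders, with a remainder which does not grow with the disorder or the interaction. For a contact potential the component weighted CPA is its first term. The second term needs only single site CPA input, lowers the error to order $Z^{-2}$, and contains an exciton line absent from the first.

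The constants in (21) have not been optimized, and the bound is informative only at a resolution $\eta\gg\tau Z^{-1/6}$. It does not describe band tails or the internal shape of narrow lines, and it does not certify a particular numerical accuracy at $Z=6$. Electron-hole exchange and finite carrier densities are not included.

## References

1. P. Soven, Phys. Rev. **156**, 809 (1967); D. W. Taylor, Phys. Rev. **156**, 1017 (1967).
2. B. Velický, Phys. Rev. **184**, 614 (1969).
3. M. A. Kanehisa and R. J. Elliott, Phys. Rev. B **35**, 2228 (1987).
4. N. F. Schwabe and R. J. Elliott, arXiv:cond-mat/9508068.
5. N. F. Schwabe and R. J. Elliott, arXiv:cond-mat/9508070.
6. E. Müller-Hartmann, Solid State Commun. **12**, 1269 (1973).
7. F. Ducastelle, J. Phys. C **8**, 3297 (1975).
8. A. Mookerjee, J. Phys. C **6**, 1340 (1973).
9. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
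10. E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2 (the Helffer-Sjöstrand formula).
11. L. Schwartz and E. Siggia, Phys. Rev. B **5**, 383 (1972).
12. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989).
13. R. Vlaming and D. Vollhardt, Phys. Rev. B **45**, 4637 (1992).
14. V. Janiš and D. Vollhardt, Phys. Rev. B **46**, 15712 (1992).
15. P. Neu and R. Speicher, arXiv:cond-mat/9410064.
16. A. Schiller and K. Ingersent, Phys. Rev. Lett. **75**, 113 (1995).
17. V. Pokorný and V. Janiš, arXiv:1209.6128.
18. M. Kaminaga, arXiv:2605.00478.
19. A. Hora and N. Obata, *Quantum Probability and Spectral Analysis of Graphs* (Springer, 2007).
20. R. Mills and P. Ratanavararaksa, Phys. Rev. B **18**, 5291 (1978).
21. M. Jarrell and H. R. Krishnamurthy, Phys. Rev. B **63**, 125102 (2001).
22. C. E. Ekuma, Phys. Rev. B **98**, 085129 (2018).
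23. R. Zhang, Z. Cheng, and C. A. Marianetti, arXiv:2612.02933.
24. T. Galvani, L. Sponza, H. Amara, S. Latil, and S. Roche, arXiv:2606.30585.
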